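# Brauer–Manin obstructions and Weil restriction over global fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L/K$ be a finite extension of global fields. We prove that Weil restriction from $L$ to $K$ preserves the étale Brauer–Manin sets of all smooth projective geometrically connected varieties if and only if $L/K$ is separable. The same holds for Brauer–Manin sets, including the $p$-primary part in characteristic $p$. Over number fields we remove the smoothness hypothesis from the theorems of Cao–Liang and Zhang, and we also treat the algebraic and the $n$-torsion Brauer–Manin sets.

## 1. Introduction

A *variety* is a quasi-projective scheme over a field, possibly singular or non-reduced. For a variety $V$ over a global field $k$, let $\operatorname{Br}V$ be the torsion subgroup of $H^2(V,\mathbb G_m)$; this is the whole group if $V$ is smooth. Put $\operatorname{Br}_1V=\ker(\operatorname{Br}V\to\operatorname{Br}V_{k^s})$. We write $[n]$ for $n$-torsion, $\{p\}$ for $p$-primary torsion, and $(-)^\vee=\operatorname{Hom}(-,\mathbb Q/\mathbb Z)$.

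The Brauer–Manin pairing is $\langle x,b\rangle=\sum_v\operatorname{inv}_vb(x_v)$. The étale Brauer–Manin set $V(\mathbf A_k)^{\mathrm{et},\mathrm{Br}}$ consists of the adelic points $x$ such that every $V$-torsor $W$ under a finite étale $k$-group has a twist $W^\sigma$ with a point of $W^\sigma(\mathbf A_k)^{\mathrm{Br}}$ above $x$.

For a finite extension $L/K$ and an $L$-variety $X$, put $X'=\mathrm R_{L/K}X$. We identify $X(\mathbf A_L)$ with $X'(\mathbf A_K)$.

### Previous results

Colliot-Thélène and Poonen [CP, Remark 5, p. 95] asked whether the Brauer–Manin obstructions on $X$ and $X'$ are equivalent. Stoll [St, Proposition 5.15] proved the analogue for finite descent. For **smooth** geometrically connected varieties over **number fields**, the following is known.

- Cao and Liang [CL] proved that the étale Brauer–Manin sets agree.
- The Brauer–Manin sets were shown to agree by Liang–Liu–Zhang [LLZ] when $X$ is projective with torsion-free geometric Picard group, and by Chen–Huang [CH] when the geometric fundamental group has trivial abelianization. Chen and Huang also treated $\operatorname{Br}_1$ in the first of these cases.
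- Zhang [Zh] proved that the Brauer–Manin sets always agree. This is the strongest result on the question that I know. Comparisons with [Zh] below refer to its announced main theorem.

### New results

**Theorem A.** *Let $L/K$ be a finite separable extension of global fields, and let $X$ be a geometrically connected $L$-variety.*

1. *For every $n$ invertible in $K$,*
$$X(\mathbf A_L)^{\mathrm{Br}[n]}=X'(\mathbf A_K)^{\mathrm{Br}[n]},\qquad X(\mathbf A_L)^{\mathrm{Br}_1[n]}=X'(\mathbf A_K)^{\mathrm{Br}_1[n]}.$$
2. *If $\operatorname{char}K=p>0$ and $X$ is smooth, then*
$$X(\mathbf A_L)^{\mathrm{Br}\{p\}}=X'(\mathbf A_K)^{\mathrm{Br}\{p\}}.$$
3. *If $\operatorname{char}K=0$, or if $X$ is smooth and projective, then*
$$X(\mathbf A_L)^{\mathrm{et},\mathrm{Br}}=X'(\mathbf A_K)^{\mathrm{et},\mathrm{Br}}.$$

*In particular, $X(\mathbf A_L)^{\mathrm{Br}}=X'(\mathbf A_K)^{\mathrm{Br}}$ whenever $\operatorname{char}K=0$ or $X$ is smooth.*

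**Theorem B.** *For every finite extension $L/K$ of global fields that is not separable, there is a smooth complete intersection threefold $X\subset\mathbb P^8_L$ with*
$$X(\mathbf A_L)^{\mathrm{et},\mathrm{Br}}=X(\mathbf A_L)\neq\varnothing\qquad\text{and}\qquad X'(\mathbf A_K)^{\mathrm{Br}}=\varnothing .$$

Together, these theorems decide the question of Colliot-Thélène and Poonen, and its étale version, for smooth projective geometrically connected varieties and every finite extension of global fields. The answer is positive exactly for the separable extensions.

The main advance is in positive characteristic. Over number fields, what goes beyond the results listed above is the singular case and the refinements in A(1). I do not prove A(2) for singular varieties, nor A(3) for singular or non-projective varieties in characteristic $p$.

Taking $K=L^p$ in Theorem B gives, over every global function field, a simply connected smooth projective threefold with no rational point and no étale Brauer–Manin obstruction. Kebekus–Pereira–Smeets [KPS] constructed simply connected fourfolds of this kind over function fields.

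### Method and credits

We show that a Brauer–Manin point induces a *global* morphism from the cohomology complex of $X$ to the unit object. The multiplicative norm of this morphism plays the same role for $X'$, and the reciprocity law finishes the proof.

For torsion prime to the characteristic, the first step follows ideas of Saito [Sa] and Harpaz–Schlank [HS]. The norm is Evens's [Ev]. For $p$-primary torsion we prove the required global duality directly (Proposition 4.3). A local duality for syntomic cohomology, not used here, is due to Lazda [La].

Theorem B combines the determinantal symmetric differentials of Brotbek [Br], the Artin–Schreier argument of Harari–Voloch [HV], and a choice of hypersurface section in the spirit of Poonen [Po].

## 2. Preliminaries

In §§2–5 the extension $L/K$ is separable.

**The easy inclusion.** Let $e:X'_L\to X$ be the counit. Corestriction commutes with pullback [CS, §3.8] and preserves local invariants. Hence, for any $L$-variety $X$,
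$$\langle x,b\rangle_L=\langle x,\operatorname{cores}_{L/K}e^*b\rangle_K\qquad(b\in\operatorname{Br}X).\tag{2.1}$$
The map $\operatorname{cores}\circ\, e^*$ preserves $n$-torsion and algebraic classes. This proves the inclusions $\supset$ in A(1) and A(2).

**The norm.** Fix a finite Galois extension $F/K$ containing $L$, with group $G$. Put $I=\operatorname{Hom}_K(L,F)$. A subscript $s\in I$ denotes base change along $s$, so that $X'_F=\prod_{s\in I}X_s$.

Let $M$ be a complex of sheaves or modules over $L$; the two precise settings are given in §3 and §4. The complex $\bigotimes_{s\in I}M_s$ has a descent datum in which $g\in G$ carries the factor $M_s$ to $M_{gs}$, with the Koszul sign rule. Let $N(M)$ be the descended complex.

The functor $N$ is not additive, but in both settings it preserves quasi-isomorphisms. This has the following consequence.

**Lemma 2.1.** *If $f_0,f_1:P\to M$ are homotopic, then $N(f_0)$ and $N(f_1)$ become equal when quasi-isomorphisms are inverted.*

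*Proof.* Write $f_j=h\circ i_j$, where $i_0,i_1$ are the two sections of the quasi-isomorphism $\operatorname{Cyl}(P)\to P$. Then $N(i_0)$ and $N(i_1)$ are sections of one and the same quasi-isomorphism. ∎

## 3. Torsion prime to the characteristic

We prove A(1). Put $\Lambda=\mathbb Z/n$.

### 3.1. The Künneth map

Let $S$ be a finite set of places of $K$. We require it to contain the archimedean places, the places dividing $n$ or ramified in $F$, and at least one finite place. Put $T=\operatorname{Spec}\mathcal O_{K,S}$. Let $T_L$ be its normalization in $L$, and $S_L$ the set of places above $S$.

We apply $N$ to bounded below complexes of flat étale $\Lambda$-sheaves, for the cover $T_L\to T$ and its base changes. Tensor products of such complexes preserve quasi-isomorphisms, because each total degree involves finitely many terms.

A $\Lambda$-module is flat if and only if it is injective. Injective sheaves have injective modules of sections, hence flat stalks. So injective resolutions and Lemma 2.1 give a functor
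$$N:D^+(T_L,\Lambda)\to D^+(T,\Lambda).$$
It commutes with base change, and $N(\Lambda)=\Lambda$.

Choose a model $\pi:\mathcal X\to T_L$ of $X$ and put $M=R\pi_*\Lambda$. After enlarging $S$, the complex $M$ is bounded, has finite locally constant cohomology sheaves, and commutes with base change [SGA 4½, Finitude, 1.9].

Let $\Lambda\to\mathcal I$ be an injective resolution on $X$. The external product $\boxtimes_s\mathcal I_s$ descends to a resolution of $\Lambda$ on $X'$. With $\pi':X'\to\operatorname{Spec}K$ the structure map, multiplication of sections gives
$$\kappa:N(M)|_K\longrightarrow R\pi'_*\Lambda .$$
Over $K^s$ the complexes $M_s$ are perfect and $\kappa$ is the usual Künneth map. Hence $\kappa$ is an isomorphism [SGA 4½, Finitude, 1.11].

The construction of $\kappa$ is natural in $X$ and in the base field. Therefore, for a point $x_v\in X'(K_v)$ with components $x_w\in X(L_w)$,
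$$x_v^*\circ\kappa=N\big((x_w^*)_{w\mid v}\big).\tag{3.1}$$

### 3.2. The group $\operatorname{Br}[n]$

Let $x\in X(\mathbf A_L)^{\mathrm{Br}[n]}$ and $\alpha\in H^2(X',\mu_n)$. By the Kummer sequence it suffices to show that $\langle x,\alpha\rangle=0$.

Write $\alpha=\kappa(\beta)$. Enlarge $S$ so that:

- $\beta$ extends to $H^2(T,N(M)(1))$;
- $x_w\in\mathcal X(\mathcal O_w)$ for $w\notin S_L$;
- $\alpha(x_v)=0$ for $v\notin S$.

Put $M^D=R\mathcal Hom(M,\Lambda)$. Artin–Verdier duality [Mi, II.2.3 and II.3.3], extended to bounded complexes by dévissage, gives an exact sequence
$$\operatorname{Hom}_{D(T_L,\Lambda)}(M,\Lambda)\to\bigoplus_{w\in S_L}\widehat H^0(L_w,M^D)\to H^2(T_L,M(1))^\vee.\tag{3.2}$$
Here $\widehat H$ is Tate cohomology at archimedean places and ordinary cohomology elsewhere. The second map is the sum of the local pairings.

We have $H^2(T_L,M(1))=H^2(\mathcal X,\mu_n)$. Since $\operatorname{Br}\mathcal O_w=0$, the family $(x_w^*)_{w\in S_L}$ maps to the functional $\langle x,-\rangle$, which is zero. So there is a morphism $y:M\to\Lambda$ with $y_w=x_w^*$ in $\widehat H^0(L_w,M^D)$ for all $w\in S_L$.

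We claim that $y_w=x_w^*$ holds in ordinary cohomology at the archimedean places too. The composite $\Lambda\to M\xrightarrow{y}\Lambda$ is the identity, as one sees at a finite place of $S_L$. For archimedean $w$, the point $x_w$ gives a splitting $M|_{L_w}=\Lambda\oplus\widetilde M$. Thus $y_w-x_w^*$ lies in $H^0(L_w,\widetilde M^D)$.

Since $X$ is geometrically connected, $\widetilde M$ has cohomology in degrees $\ge1$. Since $\Lambda$ is self-injective, $\widetilde M^D$ has cohomology in degrees $\le-1$. For a bounded complex in degrees $\le-1$, the map $H^0\to\widehat H^0$ is an isomorphism. This proves the claim.

Now put $\gamma=N(y)(\beta)\in H^2(T,\mu_n)$. By (3.1), $\gamma_v=\alpha(x_v)$ for $v\in S$. Both sides vanish for $v\notin S$. The reciprocity law for $\gamma$ gives $\langle x,\alpha\rangle=0$.

### 3.3. The group $\operatorname{Br}_1[n]$

Now assume only that $x$ is orthogonal to $\operatorname{Br}_1(X)[n]$, and that the Brauer class of $\alpha$ is algebraic. Include in $S$ a finite place $v_0$ that splits completely in $L$, and fix $w_0\mid v_0$.

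The map $\operatorname{Br}X_{L^s}\to\operatorname{Br}X_{L_{w_0}^s}$ is injective by specialization, since $L^s_{w_0}$ is a filtered union of smooth $L^s$-algebras. Hence $\langle x,-\rangle$, restricted to $\operatorname{Br}(X)[n]$, factors through some homomorphism
$$\lambda:\operatorname{Br}(X_{L^s_{w_0}})[n]\to\tfrac1n\mathbb Z/\mathbb Z.$$
Local Tate duality gives a morphism $\varepsilon:M|_{L_{w_0}}\to\Lambda$ with $\operatorname{inv}_{w_0}\varepsilon(b)=\lambda(b)$ for all $b\in H^2(X_{L_{w_0}},\mu_n)$. As $\lambda$ kills constant classes, the composite $\Lambda\to M\xrightarrow{\varepsilon}\Lambda$ is zero.

Replace $x_{w_0}^*$ by $x_{w_0}^*-\varepsilon$. The new family maps to zero in (3.2), so §3.2 produces $y$ and $\gamma$ as before. Only the computation at $v_0$ changes. There $N$ is an ordinary tensor product, so
$$\gamma_{v_0}=\alpha(x_{v_0})-\varepsilon(j^*\alpha),$$
where $j:X_{L_{w_0}}\to\prod_{w\mid v_0}X_{L_w}$ is the slice through $x_{v_0}$. The Brauer class of $j^*\alpha$ is algebraic, so $\varepsilon(j^*\alpha)=0$. Reciprocity again gives $\langle x,\alpha\rangle=0$. This proves A(1). ∎

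## 4. The $p$-primary part

In this section $\operatorname{char}K=p>0$. We replace étale cohomology by crystalline cohomology, equipped with Frobenius, a connection, and one filtration step.

### 4.1. Filtered modules

Fix $t\in K\setminus K^p$. Call a flat reduced $\mathbb F_p[t^{\pm1}]$-algebra $E$ *admissible* if $E=\bigoplus_{0\le i<p}t^iE^p$. Examples are the finite separable extensions of $K$, their completions, almost all of their rings $\mathcal O_w$, and their adele rings. Products of admissible rings are admissible.

For such $E$ the relative Frobenius is an isomorphism, so the cotangent complex over $\mathbb F_p[t^{\pm1}]$ vanishes. Hence $E$ has a unique functorial lift $C_E$ over $\mathbb Z_p[t^{\pm1}]$ that is $p$-complete and $p$-torsion-free. The Frobenius lift $\varphi(t)=t^p$ and the derivation $\theta=t\,d/dt$ extend uniquely to $C_E$, and
$$\theta\varphi=p\varphi\theta,\qquad C_E=\bigoplus_{0\le i<p}t^i\varphi(C_E).\tag{4.1}$$
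If $E$ is a field, $C_E$ is a discrete valuation ring. The extension $C_F/C_K$ is finite étale and Galois with group $G$.

A *filtered module over $E$* is a $p$-torsion-free $C_E$-module $M$ with:

- a $\varphi$-semilinear endomorphism $\varphi$;
- an additive endomorphism $\theta$ satisfying the Leibniz rule and $\theta\varphi=p\varphi\theta$;
- a $C_E$-submodule $\operatorname{Fil}M$ with $pM\subset\operatorname{Fil}M$ and $\varphi(\operatorname{Fil}M)\subset pM$.

No finiteness or completeness is required. Morphisms are the linear maps that commute with $\varphi,\theta$ and preserve $\operatorname{Fil}$. Kernels exist, with the induced filtration. Put $\mathbf 1_E=(C_E,pC_E)$.

All complexes of filtered modules will be bounded above. A *quasi-isomorphism* is a chain map that is a quasi-isomorphism on both $M$ and $\operatorname{Fil}M$.

Define, in degrees $0,1,2$,
$$\operatorname{Syn}(M)=\Big[\operatorname{Fil}M\xrightarrow{(\varphi/p-1,\ \theta)}M\oplus M\xrightarrow{(a,b)\mapsto\theta a+(1-\varphi)b}M\Big],$$
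and take the total complex if $M$ is a complex. Put
$$H(M)=H^2\big(\operatorname{Syn}(M)\otimes\mathbb Q_p/\mathbb Z_p\big).$$
The functor $H$ inverts quasi-isomorphisms.

Over a field $E$, equip $M_1\otimes_{C_E}M_2$ with $\varphi\otimes\varphi$, with $\theta\otimes1+1\otimes\theta$, and with the filtration $\operatorname{Fil}M_1\otimes M_2+M_1\otimes\operatorname{Fil}M_2$. The modules are flat over $C_E$, and the quotient by the filtration is $(M_1/\operatorname{Fil})\otimes_E(M_2/\operatorname{Fil})$. So tensor products preserve quasi-isomorphisms.

Thus §2 gives a functor $N$ from complexes over $L$ to complexes over $K$. It preserves quasi-isomorphisms, and $N(\mathbf 1_L)=\mathbf 1_K$.

### 4.2. The syntomic description of the Brauer group

Let $\mathcal P$ be a product of projective spaces over $C_E$, possibly the empty product, or a Galois twist of one by permutations of the factors. Extend $\varphi$ and $\theta$ to $\mathcal P$ by letting $\varphi$ raise the coordinates to the $p$-th power and letting $\theta$ kill them.

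Let $V$ be a smooth $E$-scheme with an immersion into $\mathcal P\otimes E$. Let $\mathcal D$ be the $p$-completed divided power envelope, compatible with the divided powers on $(p)$. It is a $p$-torsion-free sheaf on $V_{\mathrm{et}}$; see [BO] for envelopes and the Poincaré lemma. Put
$$\mathcal M_V=\mathcal D\otimes\Omega^\bullet_{\mathcal P/C_E},\qquad \operatorname{Fil}\mathcal M_V=\ker(\mathcal M_V\to\mathcal O_V).$$
This is a complex of sheaves of filtered modules. Modulo $p^r$, the terms of $\mathcal M_V$ and $\operatorname{Fil}\mathcal M_V$ are finite extensions of quasi-coherent sheaves on a nilpotent thickening of $V$. They are therefore acyclic on affines, and sections over affines commute with reduction modulo $p^r$.

The total complex of $\theta:\mathcal M_V\to\mathcal M_V\,d\log t$ is the absolute divided power de Rham complex. So $\operatorname{Syn}(\mathcal M_V)$ is the usual syntomic complex of weight one, the fibre of $\varphi/p-1$.

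We use the following standard comparison theorem ([FM]; see [BL, Theorem 7.3.5]). If $E$ is a field or one of the rings $\mathcal O_w$, the first Chern class gives quasi-isomorphisms on $V_{\mathrm{et}}$, compatible as $r$ varies:
$$(\mathbb G_m\otimes^{\mathbf L}\mathbb Z/p^r)[-1]\ \xrightarrow{\ \sim\ }\ \operatorname{Syn}(\mathcal M_V)/p^r.\tag{4.2}$$
The left side computes the flat cohomology of $\mu_{p^r}$.

We recall the map, following Kato [Ka]. Put $J=\ker(\mathcal D\to\mathcal O_V)$, and represent $\mathbb G_m[-1]$ by $[1+J\to\mathcal D^\times]$. The map is $u\mapsto\log u$ in degree $0$, and
$$u\mapsto\big(d\log u,\ p^{-1}\log(\varphi(u)u^{-p})\big)$$
in degree $1$. In particular (4.2) is functorial in $(E,V,\mathcal P)$. Locally, the Poincaré lemma replaces $\mathcal D$ by a lift of $V$. Then (4.2) for $r=1$ is Cartier's exact sequence for absolute differentials,
$$0\to\mathbb G_m/p\to\Omega^1_V\xrightarrow{\mathcal C^{-1}-1}\Omega^1_V/d\mathcal O_V\to0 .$$

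Taking $V=\operatorname{Spec}E$ gives $H(\mathbf 1_E)=\operatorname{Br}(E)\{p\}$ for these rings $E$.

### 4.3. Global duality

Write $C=C_L$ and $\mathbf A=\mathbf A_L$. We regard $\mathbf 1_{\mathbf A}$ as a filtered module over $L$. The group $H(\mathbf 1_{\mathbf A})$ is the quotient of $C_{\mathbf A}\otimes\mathbb Q_p/\mathbb Z_p$ by the images of $\theta$ and $1-\varphi$. Define
$$\chi:H(\mathbf 1_{\mathbf A})\to\mathbb Q_p/\mathbb Z_p,\qquad \chi(a)=\sum_w\operatorname{inv}_w(a_w).$$
The sum is finite. Indeed, $C_{\mathbf A}/p^r$ is the union of the lifts modulo $p^r$ of the rings $\prod_{w\in S}L_w\times\prod_{w\notin S}\mathcal O_w$, and $\operatorname{Br}\mathcal O_w=0$. By reciprocity, $\chi$ vanishes on $H(\mathbf 1_L)$.

**Lemma 4.1.** *The pairing $(a,c)\mapsto\chi(ac)$ induces an isomorphism*
$$C_{\mathbf A}/C\ \xrightarrow{\sim}\ (C\otimes\mathbb Q_p/\mathbb Z_p)^\vee .$$

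*Proof.* Both sides are $p$-complete and $p$-torsion-free, so we may reduce modulo $p$. We get the map $\mathbf A/L\to L^\vee$ attached to the character $\chi_1(a)=\chi(\tilde a/p)$ of $\mathbf A/L$, where $\tilde a$ lifts $a$.

This character is nontrivial because $\operatorname{Br}(L_w)[p]\ne0$. It is continuous: it kills $\mathcal O_w$ for almost all $w$, and it kills every maximal ideal $\mathfrak m_w$, on which $a\mapsto a-a^p$ is bijective. The map is therefore an isomorphism by the self-duality of the adeles. ∎

We next construct free filtered modules. Let $\mathcal R$ be the ring with left $C[1/p]$-basis $\varphi^k\theta^j$ $(k,j\ge0)$ and relations
$$\varphi c=\varphi(c)\varphi,\qquad\theta c=c\theta+\theta(c),\qquad\theta\varphi=p\varphi\theta .$$
It is a skew polynomial ring in $\varphi$ over the ring of differential operators $C[1/p][\theta]$. For $e\in\{0,1\}$ define $Q^e=\bigoplus_{k\ge0}Q_k\subset\mathcal R$ by
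$$Q_0=\bigoplus_jC\theta^j,\qquad \operatorname{Fil}Q_0=\begin{cases}pQ_0&(e=0),\\ C+pQ_0&(e=1),\end{cases}$$
$$Q_{k+1}=C\cdot\tfrac\varphi p\operatorname{Fil}Q_k,\qquad\operatorname{Fil}Q_{k+1}=pQ_{k+1}.$$
Left multiplication by $\varphi$ and $\theta$ makes $Q^e$ a filtered module.

For any filtered module $M$ over $L$, the ring $\mathcal R$ acts on $M[1/p]$. Induction on $k$ shows that evaluation at $1$ gives bijections
$$\operatorname{Hom}(Q^0,M)=M,\qquad\operatorname{Hom}(Q^1,M)=\operatorname{Fil}M.\tag{4.3}$$
Call a direct sum of copies of $Q^0$ and $Q^1$ *free*.

By (4.3), every filtered module receives a map from a free one that is surjective on both $M$ and $\operatorname{Fil}M$. The usual construction, which kills the cocycles of the cone by descending induction, gives every complex $M$ a quasi-isomorphism $P\to M$ from a bounded above complex of free modules. Again by (4.3), maps from such a $P$ lift up to homotopy through quasi-isomorphisms.

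**Lemma 4.2.** *Define $\sigma_e:C[-2]\to\operatorname{Syn}(Q^e)$ by $\sigma_0(c)=c$ and $\sigma_1(c)=\frac\varphi p\,c$, the products being taken in $\mathcal R$. Then $\sigma_e$ is a quasi-isomorphism modulo $p$, and hence after tensoring with $\mathbb Q_p/\mathbb Z_p$.*

*Proof.* Put $A_k=[\operatorname{Fil}Q_k\xrightarrow\theta Q_k]$ and $B_k=[Q_k\xrightarrow\theta Q_k]$, in degrees $0,1$. Then $\operatorname{Syn}(Q^e)$ is the fibre of
$$\Phi-\iota:\bigoplus_kA_k\to\bigoplus_kB_k,$$
where $\iota:A_k\to B_k$ is the inclusion and $\Phi=(\varphi/p,\varphi):A_k\to B_{k+1}$.

By (4.1),
$$Q_{k+1}=\bigoplus_{0\le i<p}t^i\tfrac\varphi p\operatorname{Fil}Q_k,\qquad \theta\, t^i\tfrac\varphi p\,m=t^i\tfrac\varphi p\,(i+p\theta)m .$$
Thus $B_{k+1}=\bigoplus_iB_{k+1,i}$, where
$$B_{k+1,i}\cong[\operatorname{Fil}Q_k\xrightarrow{\,i+p\theta\,}\operatorname{Fil}Q_k].$$
We have $(p\theta)^2\operatorname{Fil}Q_k\subset p^2Q_k\subset p\operatorname{Fil}Q_k$. So the summands with $i\neq0$ are acyclic modulo $p$. Let $Z$ be the quotient of $\operatorname{Syn}(Q^e)$ by these summands. Its terms are $p$-torsion-free, so it suffices to prove that $C[-2]\to Z$ is a quasi-isomorphism.

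Let $Z_k\subset Z$ be the subcomplex formed by $B_0$, the $B_{j,0}$ with $1\le j\le k$, and the $A_j$ with $j<k$. These subcomplexes exhaust $Z$. Since $\theta$ is injective on $Q_0$ and $Q_0=C\oplus\theta Q_0$, the inclusion $C[-2]\to Z_0$ is a quasi-isomorphism.

The quotient $Z_{k+1}/Z_k$ is the fibre of $\Phi:A_k\to B_{k+1,0}$. In the identification above, this map is the identity in degree $0$ and $p:Q_k\to\operatorname{Fil}Q_k$ in degree $1$. Hence
$$Z_{k+1}/Z_k\simeq(\operatorname{Fil}Q_k/pQ_k)[-2].$$
This vanishes unless $e=1$ and $k=0$, which settles the case $e=0$.

For $e=1$, the complex $Z$ has cohomology only in degree $2$, and there is an exact sequence
$$0\to C\to H^2(Z)\to C/p\to0 .$$
The map $\sigma_1$ induces an isomorphism from $C/p$ onto the quotient. Moreover $\sigma_1(pc)=\varphi c\equiv c$ modulo $(1-\varphi)Q^1$, so $\sigma_1$ maps $pC$ isomorphically onto the subgroup $C$. Thus $\sigma_1$ is an isomorphism onto $H^2(Z)$. ∎

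**Proposition 4.3.** *Let $P$ be a bounded above complex of free filtered modules over $L$. Let $\xi:P\to\mathbf 1_{\mathbf A}$ be a chain map with $\chi\circ H(\xi)=0$. Then $\xi$ is homotopic to a chain map with values in $\mathbf 1_L$.*

*Proof.* We claim that for a free module $Q$ the sequence
$$0\to\operatorname{Hom}(Q,\mathbf 1_L)\to\operatorname{Hom}(Q,\mathbf 1_{\mathbf A})\xrightarrow{f\mapsto\chi\circ H(f)}H(Q)^\vee\to0\tag{4.4}$$
is exact. All three terms turn direct sums into products, so we may take $Q=Q^e$.

A morphism $f$ is given by $f(1)=p^ea$, with $a\in C_{\mathbf A}$ arbitrary. It takes values in $\mathbf 1_L$ exactly when $a\in C$. We have $f(\sigma_ec)=\varphi^e(ac)$, which is congruent to $ac$ modulo the image of $1-\varphi$. So (4.4) follows from Lemmas 4.1 and 4.2.

By Lemma 4.2, each complex $\operatorname{Syn}(P^j)\otimes\mathbb Q_p/\mathbb Z_p$ has cohomology only in degree $2$. Hence $H(P)$ is the degree zero cohomology of the complex $(H(P^j))_j$. Apply (4.4) to every $P^j$ and take cohomology. This gives an exact sequence
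$$[P,\mathbf 1_L]\to[P,\mathbf 1_{\mathbf A}]\to H(P)^\vee,$$
where brackets denote homotopy classes of chain maps. ∎

### 4.4. Proof of A(2)

Let $X\subset\mathbb P^m_L$ be smooth, and let $x\in X(\mathbf A)^{\mathrm{Br}\{p\}}$.

**Step 1: a global morphism.** Choose a finite affine open cover $(U_j)$ of $X$, each member lying in a standard chart of $\mathbb P^m$. Put $U=\coprod U_j$. Let $M$ be the total ordered Čech complex of $\mathcal M_X$ for this cover. It is bounded, and (4.2) gives
$$H(M)=H^2_{\mathrm{fl}}(X,\mu_{p^\infty}).$$

The point $x$ lifts to a point $\tilde x\in U(\mathbf A)$. To see this, spread out the cover and use that the rings $\mathcal O_w$ are local.

Let $M_x$ be the complex of global sections attached by §4.2 to the section $x:\operatorname{Spec}\mathbf A\to\mathbb P^m_{\mathbf A}$. It is the de Rham complex of a completed divided power polynomial algebra over $C_{\mathbf A}$, and $M_x/\operatorname{Fil}=\mathbf A$. By the Poincaré lemma, the unit $\eta:\mathbf 1_{\mathbf A}\to M_x$ is a quasi-isomorphism.

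Projection to Čech degree zero, followed by pullback along $\tilde x$, gives
$$\rho:M\to\mathcal M_X(U)\to M_x .$$
Choose a free resolution $q:P\to M$, and a map $\xi:P\to\mathbf 1_{\mathbf A}$ with $\eta\xi$ homotopic to $\rho q$.

By the functoriality of (4.2), the $w$-component of $H(\xi)$ is evaluation at $x_w$. Thus $\chi\circ H(\xi)=\langle x,-\rangle=0$. Proposition 4.3 gives a chain map $y:P\to\mathbf 1_L$ such that
$$\rho q\ \text{ is homotopic to }\ \eta_Ly,\tag{4.5}$$
where $\eta_L$ is the restriction of $\eta$ to $\mathbf 1_L$.

**Step 2: the Künneth map.** Embed $X'$ in the reduction of $\mathcal P'=\mathrm R_{C_L/C_K}\mathbb P^m$. Over $F$ this is the product embedding $\prod_sX_s\subset(\mathbb P^m)^I$.

Form the iterated Čech complex of $\mathcal M_{X'_F}$, with one Čech direction for each $s\in I$. Its terms are the sections over the affine schemes $\prod_s(U_{J_s})_s$, where $U_J=\bigcap_{j\in J}U_j$. It comes from a resolution of $\mathcal M_{X'_F}$ that is $G$-equivariant with the Koszul sign rule. Let $M'$ be its complex of $G$-invariants.

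Semilinear $G$-modules over $C_F$ have no higher group cohomology. So Hochschild–Serre and (4.2) give
$$H(M')=H^2_{\mathrm{fl}}(X',\mu_{p^\infty}).$$

The exterior product of forms defines a map $\kappa:N(M)\to M'$. Modulo $p^r$, the divided power envelope of a product of these embeddings is the tensor product of the envelopes. Hence $\kappa$ is an isomorphism modulo $p^r$. It is also an isomorphism modulo $\operatorname{Fil}$, because functions on a product of affine schemes form a tensor product. It is therefore an isomorphism on $\operatorname{Fil}/p^r$ as well. Thus $H(\kappa)$ is an isomorphism.

**Step 3: evaluation.** Let $v$ be a place of $K$. Let $M'_v$ be the complex attached to the section $x_v:\operatorname{Spec}K_v\to\mathcal P'\otimes K_v$. Then $H(M'_v)=\operatorname{Br}(K_v)\{p\}$.

The scheme $U'=\mathrm R_{L/K}U$ is affine and étale over $X'$, and the part of $M'$ in Čech degree zero is $\mathcal M_{X'}(U')$. The point $\tilde x_v\in U'(K_v)$ gives a map
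$$\rho'_v:M'\to\mathcal M_{X'}(U')\to M'_v,$$
and $H(\rho'_v)$ is evaluation at $x_v$.

For $s\in I$, consider the ring map $\mathbf A\to L\otimes_KK_v\xrightarrow{s}F\otimes_KK_v$. Together with the $s$-th projection $(\mathbb P^m)^I\to\mathbb P^m$, it gives a pullback map $(M_x)_s\to M'_v\otimes_{C_K}C_F$. Multiplying these maps and descending gives $\kappa_v:N(M_x)\to M'_v$. Pullback of forms commutes with products, so
$$\rho'_v\circ\kappa=\kappa_v\circ N(\rho).$$
For the same reason, $\kappa_v\circ N(\eta_L)$ is the unit map $\mathbf 1_K\to M'_v$.

**Step 4: reciprocity.** Let $\alpha\in H^2_{\mathrm{fl}}(X',\mu_{p^\infty})$. Since $N(q)$ is a quasi-isomorphism, Step 2 gives $\beta\in H(N(P))$ with $\alpha=\kappa N(q)(\beta)$. Put
$$\gamma=N(y)(\beta)\in H(\mathbf 1_K)=\operatorname{Br}(K)\{p\}.$$
By Step 3, (4.5) and Lemma 2.1, for every $v$,
$$\alpha(x_v)=\kappa_vN(\rho q)(\beta)=\kappa_vN(\eta_L)N(y)(\beta)=\gamma_v .$$
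Hence $\langle x,\alpha\rangle=0$. The group $H^2_{\mathrm{fl}}(X',\mu_{p^\infty})$ surjects onto $\operatorname{Br}(X')\{p\}$, so A(2) follows. ∎

## 5. The étale Brauer–Manin set

The reduction in this section follows the ideas of [St, §5] and [CL, §5].

**Lemma 5.1.** *Let $V$ be a geometrically connected variety over a global field $k$, and let $W\to V$ be finite étale. Suppose $z\in W(\mathbf A_k)^{\mathrm{Br}}$ lies above $x$. Then $W$ has a connected component $Y$, geometrically connected over $k$, with a point of $Y(\mathbf A_k)^{\mathrm{Br}}$ above $x$.*

*Proof.* Let $\operatorname{Spec}\prod_jE_j$ be the finite étale $k$-scheme of connected components of $W$. For each non-complex place $v$, the point $z_v$ selects one place of one field $E_j$, of local degree one over $v$.

Let $u$ be a selected place of $E_j$, and let $u'$ be any other non-complex place of $E_j$. Take the class in $\operatorname{Br}E_j$ with invariant $1/2$ at $u$ and $u'$, and $0$ elsewhere. Pull it back to the $j$-th component of $W$ and extend it by zero. Orthogonality to $z$ forces $u'$ to be selected.

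Thus all non-complex places of $E_j$ are selected. Above a finite place of $k$ there is only one selected place, and it has degree one. Hence $E_j=k$, and $z_v$ lies in the corresponding component $Y$ for every non-complex $v$.

The map $Y\to V$ is surjective, so at complex places we may replace $z_v$ by a lift of $x_v$ in $Y$. This changes no Brauer–Manin pairing. Brauer classes on $Y$ extend by zero to $W$, so the resulting point lies in $Y(\mathbf A_k)^{\mathrm{Br}}$. ∎

*Proof of A(3).* Let $x\in X'(\mathbf A_K)^{\mathrm{et},\mathrm{Br}}$, and let $W\to X$ be a torsor under a finite étale group $D$. Then $W'\to X'$ is a torsor under the finite étale group $\mathrm R_{L/K}D$. By Shapiro's lemma its twists are the varieties $(W^\sigma)'$. One of them has a Brauer–Manin point above $x$. By (2.1), that point lies in $W^\sigma(\mathbf A_L)^{\mathrm{Br}}$. This proves $\supset$.

Conversely, let $x\in X(\mathbf A_L)^{\mathrm{et},\mathrm{Br}}$, and let $Z\to X'$ be a torsor under a finite étale $K$-group $D$. Since $X$ is proper or the characteristic is zero,
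$$\pi_1(X'_{K^s})=\prod_{s\in I}\pi_1(X_{s,K^s})$$
by [SGA 1, X.1.7 and XIII.4.6]. The kernel of the geometric monodromy of $Z$ therefore contains a product $\prod_s\Pi_s$ of open subgroups.

Each $\pi_1(X_{s,K^s})$ is a closed subgroup of $\pi_1(X)$. Choose an open normal subgroup of $\pi_1(X)$ whose intersection with $\pi_1(X_{s,K^s})$ lies in $\Pi_s$ for every $s$. Let $W\to X$ be the corresponding Galois cover.

Some twist $W^\sigma$ has a Brauer–Manin point above $x$. Lemma 5.1 gives a geometrically connected component $Y\subset W^\sigma$ and a point $z\in Y(\mathbf A_L)^{\mathrm{Br}}$ above $x$. By A(1) and A(2) applied to $Y$, we have $z\in Y'(\mathbf A_K)^{\mathrm{Br}}$.

Each $Y_{s,K^s}$ is a component of $W_{s,K^s}$, so its fundamental group lies in $\Pi_s$. Hence $Z$ becomes trivial over $Y'_{K^s}$. As $Y'$ is geometrically connected, the sections of this trivial torsor form a $D$-torsor $\tau$ over $K$, and $Z\times_{X'}Y'\cong\tau\times_KY'$.

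So $Y'\to X'$ lifts to the twist $Z^\tau$. The image of $z$ is a point of $Z^\tau(\mathbf A_K)^{\mathrm{Br}}$ above $x$. ∎

## 6. Inseparable extensions

We prove Theorem B. The separable closure of $K$ in $L$ is $L^{p^e}$ for some $e\ge1$, so $K\subset L^p$. Choose $\tau\in L\setminus L^p$. The derivation $\partial=d/d\tau$ of $L$ is $K$-linear. It therefore extends $R$-linearly to $L\otimes_KR$ for every $K$-algebra $R$, and continuously to every $L_w$.

### Step 1: a function on a Weil restriction

Choose distinct $a_0,\dots,a_8\in K$, and put $b_i=\prod_{k\ne i}(a_i-a_k)^{-1}$. Lagrange interpolation gives
$$\sum_ib_ia_i^j=0\qquad(0\le j\le7).\tag{6.1}$$
Choose $d\in\{9,10\}$ prime to $p$. Define $Y\subset\mathbb P^8_L$ by
$$\sum_{i=0}^8b_ia_i^jz_i^d=0\qquad(0\le j\le3).\tag{6.2}$$
Any four columns of the matrix $(b_ia_i^j)_{j\le3}$ are independent. So every geometric point of $Y$ has at least five nonzero coordinates, and the Jacobian matrix has rank four. Thus $Y$ is a smooth complete intersection fourfold. By (6.1) it contains $o=(1:\dots:1)$.

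Let $z\in(L\otimes_KR)^9$ be a unimodular solution of (6.2). Form the $8\times9$ matrix with rows
$$(b_ia_i^jz_i)_i\quad\text{and}\quad(b_ia_i^j\,\partial z_i)_i\qquad(0\le j\le3).$$
By (6.2) and its derivative, this matrix kills the unimodular vector $(z_i^{d-1})_i$. By Cramer's rule, its signed maximal minors have the form $\Delta_i=\delta(z)z_i^{d-1}$ for a unique $\delta(z)\in L\otimes_KR$.

Replacing $z$ by $\lambda z$, for a unit $\lambda$, multiplies each minor by $\lambda^8$; the terms involving $\partial\lambda$ are removed by row operations. Hence
$$f(z)=z_0^{\,d-9}\,\delta(z)$$
is invariant under scaling. Zariski locally on $\operatorname{Spec}R$, every point of $Y(L\otimes_KR)$ is represented by a unimodular vector. So $f$ defines a $K$-morphism
$$f:Y'\to\mathrm R_{L/K}\mathbb G_a .$$

Each set $f(Y(L_w))$ is compact. It lies in $\mathcal O_w$ whenever the $a_i,b_i$ are integral and $\partial\mathcal O_w\subset\mathcal O_w$, which holds for almost all $w$. As $L$ is discrete and closed in $\mathbf A_L$, the set
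$$\Sigma=\{c\in L: c\in f(Y(L_w))\text{ for all }w\}$$
is finite.

Fix a place $v$ of $L$, above a place $u$ of $K$. We show that $f(Y(L_v))$ is infinite. By (6.1), the vector $(a_i^4)_i$ is tangent to the affine cone (6.2) at its smooth point $(1,\dots,1)$. The cone is defined over $K$, so it contains a convergent arc
$$z(T)=(1+a_i^4T+\cdots)_i$$
with coefficients in $K_u$. For small $\epsilon\in L_v$ we have $\partial(z(\epsilon))=z'(\epsilon)\,\partial\epsilon$. Hence
$$f(z(\epsilon))=h(\epsilon)(\partial\epsilon)^4,$$
where $h$ is analytic and
$$h(0)=\pm\det(b_ia_i^j)_{1\le i\le8,\ 0\le j\le7}\ne0.$$
Take $\epsilon=c^k\tau$, with $c\in K$ and $0<|c|_v<1$. As $k\to\infty$, the values are eventually nonzero and tend to zero. So there are infinitely many of them.

It follows that
$$\mathcal U=\{z\in Y(L_v):f(z)\notin\Sigma\}$$
is a nonempty open set.

### Step 2: a hypersurface section

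We construct a smooth hypersurface section $X\subset Y$ with $X(\mathbf A_L)\ne\varnothing$ and $X(L_v)\subset\mathcal U$.

The norm form of a degree $9$ extension of $L_v$ has no zero in $\mathbb P^8(L_v)$, and this property of a form is open. By approximation and Bertini's theorem, we can choose over $L$ a form $q$ of degree $9$ with this property, and linear forms $l_1,l_2$, such that
$$\Gamma=Y\cap\{q=l_1=l_2=0\}$$
is a smooth curve. It is geometrically connected, being a complete intersection. By the Weil bounds and Hensel's lemma, $\Gamma(L_w)\neq\varnothing$ for all $w$ outside a finite set $S$ containing $v$.

Let $\mathcal V$ be the space of forms $g=Aq+B_1l_1+B_2l_2$ of degree $17$. A general member cuts out a smooth threefold on $Y$. Away from $\Gamma$ this follows from Bertini's theorem, since $\mathcal V$ defines an immersion there. Along $\Gamma$, singularities occur only at common zeros of $A,B_1,B_2$, and for a general choice there are none.

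Choose $y_v\in\mathcal U$, and put $y_w=o$ for $w\in S\setminus\{v\}$. Then $q(y_w)\neq0$ for all $w\in S$. So we can choose $g_w\in\mathcal V\otimes_LL_w$, divisible by $q$, whose zero scheme on $Y$ has $y_w$ as a smooth point.

We modify the choice at $v$. Let $\nu$ be the norm form of a degree $8$ extension of $L_v$, written in eight independent linear forms vanishing at $y_v$. Then $y_v$ is the only zero of $q\nu$ in $\mathbb P^8(L_v)$. Replace $g_v$ by $q\nu+\epsilon g_v$, with $\epsilon\ne0$ small. The point $y_v$ is still a smooth point of the section, and the new form has no zero on the compact set $Y(L_v)\setminus\mathcal U$.

Having a smooth local point is an open condition on the form, and so is having no zero on a given compact set. By weak approximation there is a general $g\in\mathcal V$ close to $g_w$ for all $w\in S$. Put $X=Y\cap\{g=0\}$. It has points at the places of $S$, and $X(L_v)\subset\mathcal U$. It has points at the other places because it contains $\Gamma$.

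### Step 3: the obstruction on $X'$

Suppose $x\in X'(\mathbf A_K)^{\mathrm{Br}}$. Let $h$ be a regular function on $X'$, and let $t\in K\setminus K^p$. For $c\in K$, consider the Artin–Schreier cyclic algebra $[ch,t)\in\operatorname{Br}(X')[p]$. Schmid's formula for its local invariants [Se, XIV §5] gives
$$\sum_u\operatorname{Tr}_{\mathbb F_u/\mathbb F_p}\operatorname{Res}_u\Big(c\,h(x_u)\frac{dt}t\Big)=0\qquad\text{for all }c\in K,$$
where $u$ now runs over the places of $K$ and $\mathbb F_u$ is the residue field. The subgroup $K\subset\mathbf A_K$ is its own orthogonal for this residue pairing. Hence $h(x)\in K$.

Apply this to the coordinates of $f|_{X'}$ in a $K$-basis of $L$. We get $f(x)\in L$, and so $f(x)\in\Sigma$. This contradicts $x_v\in\mathcal U$. Therefore $X'(\mathbf A_K)^{\mathrm{Br}}=\varnothing$.

### Step 4: no obstruction on $X$

Let $\overline X$ be the base change of $X$ to an algebraic closure. It is a smooth complete intersection threefold. By [SGA 2, XII] and [SGA 7, XI], it is simply connected, its Picard group is $\mathbb Z\cdot\mathcal O(1)$, and $H^2(\overline X,\mu_\ell)=\mathbb Z/\ell$ for primes $\ell\ne p$. Moreover
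$$H^1(\mathcal O)=H^2(\mathcal O)=H^0(\Omega^1)=0,\qquad\dim H^1(\Omega^1)=1.$$
The Kummer sequence gives $\operatorname{Br}(\overline X)[\ell]=0$ for $\ell\neq p$.

For the $p$-torsion, let $\mathcal C$ be the Cartier operator and use the exact sequences
$$0\to\mathcal O\xrightarrow{\mathrm{Frob}}\mathcal O\to B\Omega^1\to0,$$
$$0\to B\Omega^1\to Z\Omega^1\xrightarrow{\mathcal C}\Omega^1\to0,$$
$$0\to\mathbb G_m/p\to Z\Omega^1\xrightarrow{1-\mathcal C}\Omega^1\to0 .$$
The first gives $H^1(B\Omega^1)=0$. By the second, the $p^{-1}$-linear map $\mathcal C:H^1(Z\Omega^1)\to H^1(\Omega^1)$ is injective, so its source has dimension at most one. By the third, $H^1(\mathbb G_m/p)=\ker(1-\mathcal C)$, which therefore has at most $p$ elements.

This group is an extension of $\operatorname{Br}(\overline X)[p]$ by $\operatorname{Pic}(\overline X)/p=\mathbb Z/p$. Hence $\operatorname{Br}(\overline X)[p]=0$, and $\operatorname{Br}\overline X=0$.

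Since $H^1(\mathcal O)=0$, the Picard scheme of $X$ is the constant group $\mathbb Z$. The flat Leray spectral sequence then embeds the cokernel of $\operatorname{Br}L\to\operatorname{Br}X$ in $H^1_{\mathrm{fl}}(L,\mathbb Z)=0$. So $X(\mathbf A_L)^{\mathrm{Br}}=X(\mathbf A_L)$.

Finally, since $\overline X$ is simply connected, every $X$-torsor under a finite étale group has a twist with a section. Therefore $X(\mathbf A_L)^{\mathrm{et},\mathrm{Br}}=X(\mathbf A_L)\neq\varnothing$. This proves Theorem B. ∎
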